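\documentclass[pra,aps,10pt,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\newcommand{\me}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\gnr}{\gamma_{\mathrm{nr}}}
\newcommand{\gr}{\gamma_{\mathrm{r}}}
\newcommand{\gd}{\gamma_{\mathrm{d}}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\tO}{\tilde O}

\begin{document}

\title{Energy gap law to all orders in the non-adiabatic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy gap law and its open system generalization describe the non-radiative decay of molecules to second order in the non-adiabatic coupling. We remove this restriction for two displaced harmonic surfaces with any number of modes and arbitrary constant and linear couplings, at any nonzero temperature. Radiative loss is included, and relaxation and dephasing enter as level widths produced by an environment of finite bandwidth. We prove, by matching upper and lower bounds, that the rate at large gap has the Englman--Jortner form, with the Huang--Rhys factor replaced by an explicit function of the diagonal and off-diagonal couplings. This function is not analytic at zero coupling. The golden rule therefore fails by a factor exponential in the gap: it overestimates the rate for a weak linear coupling along the accepting mode, and underestimates it for a conical intersection with orthogonal tuning and coupling modes.
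\end{abstract}

\maketitle

The quantum efficiency of a molecular emitter, QE\,$=\gr/(\gr+\gnr)$, is limited by the rate $\gnr$ at which its electronic energy is converted into vibrations. Englman and Jortner (EJ)~\cite{EJ} found that this rate falls essentially as $s^n/n!$. Here $n$ is the gap in units of the highest vibrational frequency $\nu$, and $s$ is the total Huang--Rhys factor of the modes at that frequency. Temperature adds a factor $(1+\bar N)^n$, with $\bar N$ the thermal occupancy of these modes~\cite{Riseberg}. Recent work has added low-frequency baths~\cite{Jang21}, derivative couplings~\cite{Jang25} and first-principles input~\cite{Villani}. Ba\ss ler \emph{et al.}~\cite{Bassler} included vibrational relaxation, dephasing and radiative loss, and obtained a series of Bell polynomials that starts with the inverse square of the gap.

All these results are of second order in the non-adiabatic coupling. Ref.~\cite{Bassler} also takes the noise to be white up to optical frequencies, while computed rates are known to depend strongly on such spectral tails~\cite{Humeniuk,Korol}. Beyond second order there are quasiclassical theories, in which exponents appear as complex action integrals~\cite{Meshkov,Medvedev}, fourth-order instanton corrections~\cite{Trenins}, and approximate strong-coupling theories of the inverted regime~\cite{Fay}. The rigorous multidimensional results closest to ours~\cite{Grigis,Sordoni} take the coupling to be of the order of the semiclassical parameter, so that it does not enter the exponent.

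We determine the large-gap law for the Hamiltonian of Ref.~\cite{Bassler} without expanding in any coupling. For an environment of finite bandwidth, specified below, we prove
\begin{equation}\label{law}
\ln\frac{\gnr}{\nu}=-n\left[\ln\frac{n}{s_*(1+\bar N)}-1\right]+o(n).
\end{equation}
Let the real vectors $\bk$ and $\bc$ collect the diagonal and off-diagonal linear couplings of the modes of frequency $\nu$, so that $s=|\bk|^2/\nu^2$. For a complex unit vector $z$, put $\kappa=\sum_p\kappa_pz_p$ and $c=\sum_pc_pz_p$. The effective Huang--Rhys factor is given by
\begin{equation}\label{sstar}
\ln s_*=2+\max_{z}\int_0^1\!\td y\,\ln\frac{|y(1-y)\kappa^2-(1-2y)^2c^2|}{\nu^2}.
\end{equation}

For $\bc=0$ one finds $s_*=s$. The EJ exponent is thus exact to all orders in a fixed constant coupling, and in the couplings of all lower modes. For $\bc\neq0$ it is in general wrong, however weak the coupling. For example, orthogonal $\bk$ and $\bc$ of equal length give $s_*>1.67s$, and the rate exceeds the EJ value by more than $1.67^n$ at large $n$. Relaxation and dephasing affect only the $o(n)$ term.\\

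\noindent\textbf{Model.}\textemdash We set $\hbar=1$ and consider $\mathcal N$ modes. The vibrational energy $X=\sum_p\nu_pb_p^\dagger b_p$ has eigenvalues $x_{\mathbf m}=\sum_pm_p\nu_p$. In the basis $\ket e,\ket g$,
\begin{equation}\label{ham}
\Hm=X+\begin{pmatrix}\Omega+\sum_p\kappa_p(b_p+b_p^\dagger)&f\\ f&0\end{pmatrix},
\end{equation}
where $f=C+\sum_pc_p(b_p+b_p^\dagger)$ and $\kappa_p=-\sqrt{s_p}\,\nu_p$. The vertical gap $\Omega=n\nu$ exceeds the zero-phonon frequency $\omega_0$ by $\sum_ps_p\nu_p$, and $n$ need not be an integer. We assume $f\neq0$ and discard modes with $\kappa_p=c_p=0$. The modes of the highest remaining frequency $\nu$ are called top modes.

We describe losses by level widths, as is customary for radiationless transitions~\cite{Bixon,Freed}. The excited state, with projector $P=\ket e\!\bra e$, has the radiative half width $\gr>0$. At total energy $E$, the level $\ket{g,\mathbf m}$ has the half width
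\begin{equation}\label{width}
\Gamma_{\mathbf m}(E)=\Big(\gd+\sum_pm_p\Gamma_p\Big)S(E-x_{\mathbf m}),
\end{equation}
with dephasing rate $\gd>0$ and relaxation rates $\Gamma_p\ge0$. The form factor $S$ measures the ability of the environment to take up the energy mismatch. We write $\hat\Gamma(E)$ for the operator with these eigenvalues on the ground levels and zero on the excited ones. The resolvent is
\begin{equation}
G(E)=\big[E-\Hm+\iu\gr P+\iu\hat\Gamma(E)\big]^{-1}.
\end{equation}

\noindent\textbf{Non-radiative rate.}\textemdash We define the rate through the quantum efficiency. The molecule starts in a level $\mathbf m$ with probability $p_{\mathbf m}\propto\me^{-\beta x_{\mathbf m}}$. It is excited vertically by weak light of frequency $\Omega+\omega$, with normalized spectrum $I(\omega)$. The stationary amplitude is $\psi=G(E)\ket{e,\mathbf m}$, where $E=x_{\mathbf m}+\Omega+\omega$. It loses probability at the rates $2\gr\braket{\psi|P|\psi}$ and $2\braket{\psi|\hat\Gamma|\psi}$. Hence QE\,$=\gr/(\gr+\gnr)$ holds exactly with
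\begin{equation}\label{rate}
\gnr=\frac{\sum_{\mathbf m}p_{\mathbf m}\int\td\omega\,I(\omega)\braket{\psi|\hat\Gamma|\psi}}{\sum_{\mathbf m}p_{\mathbf m}\int\td\omega\,I(\omega)\braket{\psi|P|\psi}}.
\end{equation}

In terms of the excited component $u$ of $\psi$,
\begin{equation}
\braket{\psi|\hat\Gamma|\psi}=\sum_{\mathbf k}\frac{\Gamma_{\mathbf k}\,|\braket{\mathbf k|f|u}|^2}{(E-x_{\mathbf k})^2+\Gamma_{\mathbf k}^2}.
\end{equation}
Set $S=1$, $f=C$ and $E=\omega_0$, and replace $u$ by the lowest uncoupled excited level. This gives the zero-temperature Lorentzian sum of Ref.~\cite{Bassler}, where $\gr+\gd$ appears in place of $\gd$. The Bell series of that work is the expansion of the Lorentzian wings in $1/\omega_0$. Each of its terms vanishes when the damping is switched off, so it does not contain the resonant EJ contribution.

We consider instead continuous, nonnegative functions $S$ and $I$ that are i) positive for $|\omega|\le5\nu$ and ii) bounded by a constant times $\exp(-|\omega/\omega_B|^\alpha)$, for some $\omega_B>0$ and $\alpha>1$. Gaussians of any width and center qualify. We also exclude the accidental case of a mode at exactly $\nu/2$.\\

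\noindent\textbf{Resonant amplitude.}\textemdash The failure of the golden rule can already be seen in the isolated molecule. Let $C=0$ and let $n$ be an integer. The leading process that conserves energy creates $n$ top quanta. With $\hat\kappa=\sum\kappa_pb_p^\dagger$ and $\hat c=\sum c_pb_p^\dagger$, summed over the top modes, its amplitude is the polynomial (App.~\ref{amp})
\begin{equation}\label{prod}
\mathcal A_n=\frac{\hat c\,(-\hat\kappa/\nu)^{n-1}}{(n-1)!}\prod_{1\le k<n/2}\left[1-\frac{(n-2k)^2}{k(n-k)}\frac{\hat c^2}{\hat\kappa^2}\right].
\end{equation}
The limits $\bk=0$ and $\bc\to0$ are familiar from multiphoton transitions~\cite{Shirley,Meath}.

The factor in front is the golden-rule amplitude. The product accounts for repeated virtual switching between the surfaces. It depends on the ratio of the couplings, and not on their size compared with the gap. For $n=8$ and a single mode, it vanishes at $|c/\kappa|=\sqrt7/6$. For $n=8$ and orthogonal vectors of equal length, it multiplies $\langle\mathcal A_n^\dagger\mathcal A_n\rangle$ by about 21.

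The logarithm of Eq.~\eqref{prod} contains a Riemann sum for the integral in Eq.~\eqref{sstar}. This is a check that does not involve our model of the environment. It does not prove Eq.~\eqref{law}, because at fixed couplings infinitely many higher orders and all lower modes also contribute.\\

\noindent\textbf{Large-gap law.}\textemdash Our main result is the following. \emph{Under the above assumptions, with all other parameters fixed, the rate \eqref{rate} obeys Eq.~\eqref{law} as $\Omega\to\infty$, at every temperature $T>0$. The upper bound also holds at $T=0$.}

The proof, given in Apps.~\ref{sym}--\ref{low}, treats the decay as tunneling along the coordinate $X$. If the initial vibrational energy is $m\nu$, both electronic states are off resonance at $X=(m+yn)\nu$ for $0<y<1$. We project on a collective top mode $z$ and apply a nonunitary weight, as in the Combes--Thomas method~\cite{Combes}. The weight makes every coupling small except the creation of quanta in this mode. One step in $X$ is then governed by the matrix
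\begin{equation}\label{M}
M(y)=\begin{pmatrix}-1/y&0\\0&1/(1-y)\end{pmatrix}\frac W\nu,\quad W=\begin{pmatrix}\kappa&c\\c&0\end{pmatrix}.
\end{equation}
Multiplying its spectral radii across the barrier, and optimizing over $z$, gives the transmission factor
\begin{equation}\label{Tm}
\mathcal T(m)=\binom{m+n}{n}\frac{s_*^n}{n!}.
\end{equation}
Its thermal average is dominated by $m\simeq\bar Nn$ and yields Eq.~\eqref{law}.

The lower bound is harder, since Eq.~\eqref{prod} shows that amplitudes can cancel exactly. We first prove growth at a complex energy, where such cancellation cannot occur. We return to real energies by subharmonicity, an idea used for Lyapunov exponents in Ref.~\cite{Sorets}. Finally, the injectivity of creation operators carries the bound to the levels that are actually excited and damped.\\

\noindent\textbf{The avoided crossing case.}\textemdash Suppose that $\bk$ and $\bc$ are parallel, as they are for a single top mode. Then (App.~\ref{cases})
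\begin{equation}\label{par}
s_*=\frac{|\bk|^2+4|\bc|^2}{\nu^2}\,q^{2q}(1-q)^{2(1-q)},
\end{equation}
where $2q=1-|\bk|/\sqrt{|\bk|^2+4|\bc|^2}$. This one-dimensional exponent is of the kind that quasiclassical methods provide~\cite{Medvedev,Nikitin}. For small $t=|\bc|^2/|\bk|^2$,
\begin{equation}
s_*/s\simeq1-2t\,[\ln(1/t)-1].
\end{equation}
A weak linear coupling along the accepting mode thus makes the gap law steeper. The correction is not analytic in $t$.

Equation~\eqref{par} also covers a constant coupling comparable with the gap. Let all $c_p=0$, keep $\tan2\theta=2C/\Omega$ fixed, and refer excitation and damping to the mixed electronic states. Then $s_*=s\,q^{2q}(1-q)^{2(1-q)}$ with $q=\sin^2\theta$. Electronic mixing lowers the effective Huang--Rhys factor by up to a factor of four.\\

\noindent\textbf{The conical intersection case.}\textemdash When the two states have different symmetry, the tuning and coupling modes are distinct~\cite{Koppel} and $\bk\cdot\bc=0$. If both vectors are nonzero,
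\begin{align}\label{ci}
\ln\frac{s_*}{s}=2+\max_{0\le\xi\le1}\int_0^1\td y\,\ln\big[&(1-\xi)\,y(1-y)\nonumber\\&+\xi t\,(1-2y)^2\big].
\end{align}
The optimal mode is elliptically polarized, with weight $\xi$ on the coupling direction. The integral has infinite positive slope at $\xi=0$. Therefore $s_*>s$ for every $t>0$. The optimal mode always has a finite weight on the coupling direction, whereas the golden rule changes its occupation by a single quantum. At weak coupling,
\begin{equation}\label{ess}
\ln(s_*/s)\simeq2\,\me^{-2-1/(2t)},
\end{equation}
which is smaller than every power of $t$. At $t=1$, the choice $\xi=1/2$ gives $s_*/s\ge\frac12\me^{2\pi/\sqrt{27}}>1.67$.

For any orientation of the two vectors, $s_*\ge|\bc|^2/\nu^2$. A mode can thus accept the whole gap even if its Huang--Rhys factor is zero. For scale, the five highest modes of dibenzoterrylene listed in Ref.~\cite{Bassler} lie near $96$\,THz and have a total Huang--Rhys factor of $6\times10^{-4}$. If they are treated as degenerate, any linear coupling above about $2.4$\,THz on these modes forces $s_*>s$.\\

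\noindent\textbf{Discussions and outlook.}\textemdash We have found the exact large-gap exponent of the two-state linear vibronic model. Its dependence on the non-adiabatic coupling is contained in the single number $s_*$, which requires the same molecular data as a golden-rule calculation.

Within the level-width model, the result also delimits the inverse-square law of Ref.~\cite{Bassler}. Under condition ii), the rate falls faster than any power of the gap. Conversely, $\gnr$ is always at least an inverse power of $n$ times the minimum of $S$ near $\Omega$ (App.~\ref{cont}). The condition $\alpha>1$ therefore cannot be relaxed to $\alpha=1$.

Our treatment has three limitations. i) The environment enters through the widths \eqref{width}, which we have not derived microscopically, and vibrational relaxation within the excited state is omitted. ii) The surfaces are harmonic with equal frequencies. iii) The $o(n)$ term, which contains the prefactor and the lower modes, is not evaluated. It need not be small for $n$ of order ten, so Eq.~\eqref{law} does not predict absolute rates for specific dyes. Evaluating this term, proving the lower bound at $T=0$, and including further electronic states are natural next steps.

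\onecolumngrid
\appendix

\section{Symbols and conventions}\label{sym}

In the appendices $\nu=1$ and $n$ is large.

\begin{center}
\begin{tabular}{ll}\hline
$K$ & positive constant, independent of $n$, that may change at each occurrence\\
$\tO(\eta)$ & quantity of norm at most $\eta\ln^Kn$\\
$\ell$, $\Delta$, $\delta$ & $\ell=\lfloor n\rfloor$, $\Delta=\lceil n/\ln^2n\rceil$, $\delta=\Delta/n$\\
$A$ & $E-\Hm+\iu\gr P+\iu\hat\Gamma$\\
$\|\psi\|_{[x,x']}$ & norm of the part of $\psi$ with $x\le X\le x'$\\
$w_\pm$ & eigenvalues of $W$, with $w_++w_-=\kappa$ and $w_+w_-=-c^2$\\
$\rho(y)$ & spectral radius of $M(y)$\\ \hline
\end{tabular}
\end{center}

The scale $\Delta$ is chosen so that $n^{K\Delta}=\me^{o(n)}$, while $\Delta^\alpha\gg n\ln n$. Factorials of nonintegers denote gamma functions. With $\bar N=1/(\me^\beta-1)$, Stirling's formula gives
\begin{equation}\label{thermal}
\sup_{m\ge0}\me^{-\beta m}\mathcal T(m)=\me^{O(\ln n)}\,\frac{[s_*(1+\bar N)]^n}{n!},
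\end{equation}
and $m=\lfloor\bar Nn\rfloor$ attains the supremum to this accuracy. We must show that $\gnr$ equals this quantity up to a factor $\me^{o(n)}$.

\section{Bounds on the resolvent}\label{res}

For $\psi=(u,v)$, the equation $A\psi=F$ reads
\begin{equation}\label{comp}
\mathsf Yu+fv=-F_e,\qquad \mathsf Zv-fu=F_g,
\end{equation}
where $\mathsf Y=X+n+\sum_p\kappa_p(b_p+b_p^\dagger)-E-\iu\gr$ and $\mathsf Z=E-X+\iu\hat\Gamma$. We also use compressions of $A$ to ranges of $X$. For real $E$, condition i) gives $\|\mathsf Z^{-1}\|\le K$. Energies with $\mathrm{Im}\,E>0$ are used only on ranges with $X\le\mathrm{Re}\,E-1$ and with $\hat\Gamma=0$, where the same bound holds.

Let $|E|\le n^2$. Since $(1+X)^{-1/2}f$ is bounded, the second equation gives $\|\psi\|\le n^K(\|u\|+\|F\|)$. The imaginary part of $\braket{\psi|A|\psi}$ gives
\begin{equation}\label{flux}
\gr\|u\|^2+\braket{\psi|\hat\Gamma|\psi}\le|\braket{\psi|F}|.
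\end{equation}
Together these imply $\|\psi\|\le n^K\|F\|$. The operators have discrete spectrum, so $A$ and all these compressions are invertible, with inverses bounded by $n^K$.

For $F=\ket{e,\mathbf m}$, Eq.~\eqref{flux} gives $\|u\|\le1/\gr$ and $\braket{\psi|\hat\Gamma|\psi}\le1/\gr$ at every real energy. For $\mathbf m=0$ and $|\omega|\le1$, the vacuum component of $(\mathsf Y+f\mathsf Z^{-1}f)u=-\ket0$ gives $\|u\|\ge1/(Kn)$. The denominator of Eq.~\eqref{rate} thus lies between $n^{-K}$ and $K$, and only the numerator needs to be estimated.

In the numerator we drop initial levels with $x_{\mathbf m}>n\ln^2n$ and detunings $|\omega|>\Delta$. We also replace $S(\omega)$ by zero for $|\omega|>\Delta/2$. By the bounds just proved and the resolvent identity, the total error is at most
\begin{equation}
n^K\big(\me^{-n\ln^2n/K}+\me^{-\Delta^\alpha/K}\big).
\end{equation}
This is negligible compared with Eq.~\eqref{thermal}, even after multiplication by $\me^{Kn}$. These truncations are understood from now on.

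\section{Transfer matrix}\label{tm}

\noindent\textbf{Reduction to a first-order recursion.}-- Fix $m\ge0$, and let $Q_j$ project on the layer $m+j\le X<m+j+1$. No term of $\Hm$ changes $X$ by more than one, so $A$ is block tridiagonal. Put
\begin{equation}
y_j=\frac{m+j+n-E}{n},\qquad D_j=\mathrm{diag}\Big(-\frac1{y_j},\frac1{1-y_j}\Big).
\end{equation}
On layer $j$, the operator $E-X-nP$ equals $nD_j^{-1}$ up to a term of norm at most one.

For a unit vector $z$, let $a^\dagger=\sum_pz_p^*b_p^\dagger$. Let $N_a$ count the quanta in this mode, and $N_\perp$ those in the top modes orthogonal to it. Both commute with $X$. Since $[a,b_p^\dagger]=z_p$, the operator $a^\dagger$ enters $\Hm$ as $Wa^\dagger$.

Compress $A$ to a finite run of undamped layers on which $|y_j|,|1-y_j|\ge\delta/2$, and let the source $F$ lie in layer $j_0$. Below we use two weights $\Lambda$, both acting on the vibrations and commuting with $X$. For each of them, $\tilde\psi_j=\Lambda Q_j\psi$ obeys
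\begin{equation}\label{layer}
D_j^{-1}\tilde\psi_j-(W\otimes J_j)\tilde\psi_{j-1}+\sum_{|k-j|\le1}\mathcal E_{jk}\tilde\psi_k=\frac1n\Lambda Q_jF,
\end{equation}
with $\|J_j\|\le1$ and $\|\mathcal E_{jk}\|\le\eta=\tO(n^{-\mu})$ for a fixed $\mu>0$.

Eliminate layers starting from the two ends. This gives $\tilde\psi_j=R_j\tilde\psi_{j-1}$ for $j>j_0$ and $\tilde\psi_j=L_j\tilde\psi_{j+1}$ for $j<j_0$, where
\begin{align}
R_j&=\big[D_j^{-1}+\mathcal E_{jj}+\mathcal E_{j,j+1}R_{j+1}\big]^{-1}(W\otimes J_j-\mathcal E_{j,j-1}),\\
L_j&=-\big[D_j^{-1}+\mathcal E_{jj}+(\mathcal E_{j,j-1}-W\otimes J_j)L_{j-1}\big]^{-1}\mathcal E_{j,j+1}.
\end{align}
Both vanish beyond the ends, and $\|D_j\|\le2/\delta$. By induction, each inverse has norm at most $4/\delta$, so that $\|R_j\|\le4(\|W\|+1)/\delta$ and $\|L_j\|\le4\eta/\delta$. Expanding the inverses once, we obtain, uniformly in $j$,
\begin{equation}\label{rec}
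R_j=M(y_j)\otimes J_j+\tO(n^{-\mu}),\qquad \tilde\psi_{j_0}=\frac1n\big[D_{j_0}+\tO(n^{-\mu})\big]\Lambda F.
\end{equation}

\noindent\textbf{Integral of the spectral radius.}-- The eigenvalues of $M(y)$ are
\begin{equation}\label{eig}
t_\pm=-\frac{\tau_\pm}{y},\qquad \tau_\pm=\frac{\kappa\pm\sqrt{\kappa^2-4c^2r}}{2},\qquad r=\frac y{1-y}.
\end{equation}
Take first $\kappa=1$ and $-1/4<c^2<0$, so that $0<w_-<w_+<1$. Then $\tau=\tau_+$ increases from 1 to $\infty$ as $y$ goes from 0 to 1, and $1-y=w_+w_-/[(\tau-w_+)(\tau-w_-)]$. Integration by parts gives
\begin{equation}\label{byparts}
\int_0^1\td y\ln\tau=\int_1^\infty\frac{w_+w_-\,\td\tau}{\tau(\tau-w_+)(\tau-w_-)}=\frac{w_+\ln w_+-w_-\ln w_-}{w_+-w_-}=1+\int_0^1\td y\ln[yw_++(1-y)w_-].
\end{equation}
Symmetrizing under $y\to1-y$ turns the last integral into $\frac12\int_0^1\td y\ln[y(1-y)-(1-2y)^2c^2]$. In this form the first and last expressions are analytic for $c^2\notin[0,\infty)$, where $\tau_+$ remains the root of larger modulus. They therefore agree on this domain. Taking real parts, and using continuity and homogeneity, we find for all complex $(\kappa,c)\neq0$
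\begin{equation}\label{ident}
2\int_0^1\td y\ln\rho(y)=4+\int_0^1\td y\ln\big|y(1-y)\kappa^2-(1-2y)^2c^2\big|.
\end{equation}
Hence $\max_z\int_0^1\td y\ln\rho=\ln(\me\sqrt{s_*})$. The maximum is finite because the top modes are coupled.

\section{Upper bound}\label{up}

Let $m\le n\ln^2n$, $\mathrm{Im}\,E\ge0$ and $|E-m-n|\le3\Delta$. We call the layers from $j_0=4\Delta$ to $j_1=\ell-4\Delta$ the barrier. They are undamped and satisfy $|y_j|\ge j/(4n)$ and $|1-y_j|\ge(1-j/n)/4$.

Let $\Pi_<$ and $\Pi_>$ project on the layers below and above the barrier. Let $G_0$ be the inverse of $A$ compressed to the barrier, and $G_\le$ the inverse of $A$ compressed to all layers $j\le j_1$. Two block inversions give
\begin{equation}
\Pi_>G\Pi_<=(\Pi_>G\Pi_>)\,\Hm\,(Q_{j_1}G_0Q_{j_0})\,\Hm\,(\Pi_<G_\le\Pi_<).
\end{equation}
By App.~\ref{res}, $\|\Pi_>G\Pi_<\|\le n^K\|Q_{j_1}G_0Q_{j_0}\|$.\\

\noindent\textbf{Weight.}-- On layer $j$ take $\Lambda=\lambda_jn^{(X-N_\perp)/2}$, with $\lambda_j/\lambda_{j-1}=\sqrt{n/(m+j+1)}$. This ratio and its inverse are $\tO(1)$. Conjugation by $\Lambda$ turns $a^\dagger$ into $nJ_j$, where $J_j=a^\dagger/\sqrt{m+j+1}$ is a contraction into layer $j$. The creation operator of a lower mode becomes $\tO(n^{(1+\nu_p)/2})$. All other ladder operators become $\tO(\sqrt n)$. Thus Eq.~\eqref{layer} holds with $\mu=(1-\nu')/2$, where $\nu'$ is the second highest frequency, or zero if there is none.\\

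\noindent\textbf{Matrix product.}-- Cut $R_{j_1}\cdots R_{j_0+1}$ into blocks of $h=\lceil\sqrt{\ln n}\,\rceil$ factors. Within a block, replace each $R_j$ by $M\otimes J_j$, with $M$ frozen at the first layer of the block. By Eq.~\eqref{rec}, the error in the block is at most $h(K/\delta)^h\tO(n^{-\mu})\le\delta^h$, since $(K/\delta^2)^h=n^{o(1)}$. The triangular form of a $2\times2$ matrix gives $\|M^h\|\le\rho^h+h\|M\|\rho^{h-1}$. Each block therefore has norm at most $Kh\delta^{-2}(\rho+\delta)^h$.

There are at most $n/h$ blocks. Their prefactors, and any incomplete block, contribute $\me^{o(n)}$. The logarithm of the remaining factor is $n$ times the integral of a step function on $(0,1)$. This function is bounded above by $\ln[K/(y(1-y))]$, and it tends pointwise to $\ln\rho(y)$ along any convergent sequence of directions $z$. Fatou's lemma, compactness of the sphere and Eq.~\eqref{ident} give
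\begin{equation}
\|R_{j_1}\cdots R_{j_0+1}\|\le\me^{o(n)}(\me\sqrt{s_*})^n,
\end{equation}
uniformly in $z$, $m$ and $E$.\\

\noindent\textbf{Removing the weight.}-- Let $\Pi_z$ project on $N_\perp=0$. On layer $j_0$ we have $\Lambda\le\lambda_{j_0}n^{(m+j_0+1)/2}$. On the range of $\Pi_zQ_{j_1}$ we have $\Lambda\ge\lambda_{j_1}n^{(m+j_1)/2}$. Therefore
\begin{equation}
\|\Pi_zQ_{j_1}G_0Q_{j_0}\|^2\le\me^{o(n)}(\me^2s_*)^n\prod_{j=j_0+1}^{j_1}\frac{m+j+1}{n^2}=\me^{o(n)}\,\mathcal T(m).
\end{equation}
Here the $O(\Delta)$ factors missing from $(m+n)!/(m!\,n^{2n})$ cost only $n^{K\Delta}$.

Suppose there are $d$ top modes. On states with $k$ top quanta, the average of $\Pi_z$ over the sphere equals $\binom{k+d-1}{d-1}^{-1}\ge n^{-K}$, by Schur's lemma. We may thus remove $\Pi_z$, and conclude that
\begin{equation}\label{upper}
\|\Pi_>G\Pi_<\|^2\le\me^{o(n)}\,\mathcal T(m).
\end{equation}
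For $m=x_{\mathbf m}$ and $|\omega|\le\Delta$, the source lies below the barrier and all levels damped by $\hat\Gamma$ lie above it. There are at most $n^K$ initial levels, and $\|\hat\Gamma\|\le n^K$. Equations~\eqref{upper} and \eqref{thermal} then give the upper bound in Eq.~\eqref{law}. At $T=0$ only $m=0$ occurs.

\section{Continuation in the vibrational energy}\label{cont}

Let $E$ be real and of order $n$. Let $(u,v)$ solve Eq.~\eqref{comp}, or its adjoint, with no source on or near the levels considered.\\

\noindent\textbf{Downward continuation.}-- Eliminating $v$ gives $(\mathsf Y+f\mathsf Z^{-1}f)u=0$. Let $\nu_\kappa$ and $\nu_c$ be the highest frequencies with $\kappa_p\neq0$ and $c_p\neq0$, or zero if there is none. The terms of this equation shift $X$ by finitely many amounts in $[-\sigma,\sigma]$, where $\sigma=\max(\nu_\kappa,2\nu_c)\le2$. Let $\sigma-\epsilon$ be the second largest shift.

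No mode has frequency $1/2$, so $\nu_\kappa\neq2\nu_c$. The largest shift is therefore produced either by $\hat\kappa$ or by $\hat c\,\mathsf Z^{-1}\hat c$, where the sums now run over the modes of frequency $\nu_\kappa$ and $\nu_c$. A normalized creation operator does not decrease norms, and $|\mathsf Z|\le Kn$ on the levels considered. This leading term is thus bounded below by $1/(Kn)$.

Project the equation on $x+\sigma-\epsilon\le X<x+\sigma$. The leading term acts on the part of $u$ in $[x-\epsilon,x)$. All other terms act on the part in $[x,x+4]$. Hence $\|u\|_{[x-\epsilon,x+4]}\le n^K\|u\|_{[x,x+4]}$. Iterating $O(\Delta)$ times and using $v=\mathsf Z^{-1}fu$, we get
\begin{equation}\label{uc}
\|\psi\|_{[x-4\Delta,\,x]}\le\me^{o(n)}\|u\|_{[x,\,x+4]}.
\end{equation}

\noindent\textbf{Recovering the excited component.}-- The double commutator $[f,[\mathsf Y,f]]=2\sum_p\nu_pc_p^2$ is a number. With Eq.~\eqref{comp} this gives
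\begin{equation}\label{dc}
2\Big(\sum_p\nu_pc_p^2\Big)u=(2f\mathsf Y-\mathsf Yf)\,\mathsf Zv+f^3v.
\end{equation}
If all $c_p$ vanish, we use $u=\mathsf Zv/C$ instead. In both cases
\begin{equation}\label{uv}
\|u\|_{[E-2,\,E+2]}\le n^K\|v\|_{[E-5,\,E+5]}.
\end{equation}

\noindent\textbf{Slowly decaying form factors.}-- The same identity proves the converse statement in the discussion, for bounded, untruncated $S$. With the source $\ket{e,0}$ and $|\omega|\le1$, Eq.~\eqref{dc} acquires the extra term $f^2\ket0$. Applying $f$, and using $fu=\mathsf Zv$, expresses the fixed nonzero vector $f^3\ket0$ through the part of $v$ with $X\le7$. If all $c_p$ vanish, we use $(\mathsf{YZ}+C^2)v=-C\ket0$. Either way $\|v\|_{[0,7]}\ge n^{-K}$, and so $\gnr\ge n^{-K}\min_{|\omega-n|\le8}S(\omega)$.

\section{Lower bound}\label{low}

Put $m=\lfloor\bar Nn\rfloor$ and let $z$ be a maximizer in Eq.~\eqref{sstar}. Multiplying $z$ by a phase or conjugating it leaves the integral unchanged. We may therefore assume $\kappa\ge0$ and $\mathrm{Im}\,c^2\le0$.

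Let $G_B(E)$ be the inverse of $A$ compressed to the layers $j\le\ell$. We consider it on the half disc
\begin{equation}
\mathcal D=\{E:\ |E-m-n-2\Delta|\le\Delta,\ \mathrm{Im}\,E\ge0\}.
\end{equation}
These layers are undamped, so $G_B$ is analytic on $\mathcal D$ and bounded by $n^K$. We take the source $F=\chi\otimes\ket m_a$, with $m$ quanta in the mode $a$, all other modes empty, and a unit spinor $\chi$ chosen below. Define $\Phi(E)=Q_\ell G_B(E)F$. The proof of Eq.~\eqref{upper} applies unchanged to $G_B$, so $\|\Phi\|^2\le\me^{o(n)}\mathcal T(m)$ throughout $\mathcal D$.\\

\noindent\textbf{Growth at a complex energy.}-- Let $E_*=m+n+2\Delta+\iu\Delta/2$. Then $y_j=j/n-2\delta-\iu\delta/2$, and $|y_j|,|1-y_j|\ge\delta/2$ on all layers, including those below the source. Take $\Lambda=n^{N_a}/\sqrt{N_a!}$. Conjugation turns $a^\dagger$ into $nJ$, where $J\ket k_a=\ket{k+1}_a$ is an \emph{isometry}. It turns $a$ into an operator of norm $O(1)$. The other ladder operators are unchanged and have norm $O(\sqrt n)$. Thus Eq.~\eqref{rec} holds with $j_0=0$ and $\mu=1/2$.

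For $0\le j\le\ell$, the argument of $r=y_j/(1-y_j)$ lies in $[-\pi+\delta/K,-\delta/K]$. Since $\mathrm{Im}\,c^2\le0$, the number $-c^2r$ either vanishes or stays at an angle of at least $\delta/K$ from the negative real axis. As $\kappa\ge0$ and $(\kappa,c)\neq0$, the principal root satisfies $\mathrm{Re}\sqrt{\kappa^2-4c^2r}\ge\delta^K$. The spectral projectors $\pi_\pm(y_j)$ of $M(y_j)$ are therefore $\tO(1)$, and they change by $\tO(1/n)$ from one layer to the next. Moreover,
\begin{equation}\label{gap}
|\tau_+|^2-|\tau_-|^2=\kappa\,\mathrm{Re}\sqrt{\kappa^2-4c^2r}\ge0.
\end{equation}
Hence $|t_+|=\rho$. The trace and determinant of $M$ show that $\rho\ge1/K$.

Put $U_j^\pm=\|\pi_\pm(y_j)\tilde\psi_j\|$. Because $J$ is an isometry, Eq.~\eqref{rec} gives
\begin{equation}\label{cone}
\big|U_j^\pm-|t_\pm(y_j)|\,U_{j-1}^\pm\big|\le\eta'\,(U_{j-1}^++U_{j-1}^-),\qquad\eta'=\tO(n^{-1/2}).
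\end{equation}
Choose $\chi$ so that $D_0\chi$ lies in the range of $\pi_+(y_0)$. Then $U_0^-\le U_0^+$ and $U_0^+\ge\|\Lambda F\|/(Kn)$.

If $\kappa>0$, Eq.~\eqref{gap} gives $|t_+|-|t_-|\ge\delta^K\ge4\eta'$. By induction, $U_j^-\le U_j^+$ and $U_j^+\ge(\rho-2\eta')U_{j-1}^+$ for all $j\ge1$. If $\kappa=0$, then $|t_-|=\rho$, and the sum $U_j^++U_j^-$ obeys this growth inequality. In both cases, Fatou's lemma and Eq.~\eqref{ident} give
\begin{equation}
\|\tilde\psi_\ell\|\ge\me^{-o(n)}(\me\sqrt{s_*})^n\|\Lambda F\|.
\end{equation}
The function $n^k/\sqrt{k!}$ increases for $k\le n^2$, so on layer $\ell$ the weight is largest at $N_a=m+\ell$. Therefore
\begin{equation}\label{cplx}
\|\Phi(E_*)\|^2\ge\me^{-o(n)}(\me^2s_*)^n\,\frac{(m+\ell)!}{m!\,n^{2\ell}}=\me^{-o(n)}\,\mathcal T(m).
\end{equation}

\noindent\textbf{Return to real energies.}-- The function $\ln\|\Phi\|^2$ is subharmonic. Its value at $E_*$ is thus at most its average over $\partial\mathcal D$ with respect to harmonic measure. The diameter $\mathcal I=[m+n+\Delta,\,m+n+3\Delta]$ has a positive harmonic measure independent of $n$, with density at most $K/\Delta$. On the arc we use the upper bound on $\Phi$. By Eq.~\eqref{cplx}, the weighted average of $\ln\|\Phi\|^2$ over $\mathcal I$ is then at least $\ln\mathcal T(m)-o(n)$. Jensen's inequality gives
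\begin{equation}\label{real}
\int_{\mathcal I}\td E\,\|\Phi(E)\|^2\ge\me^{-o(n)}\,\mathcal T(m).
\end{equation}

\noindent\textbf{Passage to the excited and damped levels.}-- Fix $E\in\mathcal I$. Let $\Pi_g$ project on the ground levels with $|X-E|\le5$. Let $\Pi_e$ project on the states $\ket{e,\mathbf k}$ with $|x_{\mathbf k}+n-E|\le2$.

The full solution $\psi=G(E)F$ satisfies $Q_\ell\psi=\Phi+Q_\ell G_B\Hm Q_{\ell+1}\psi$. Using Eq.~\eqref{uc} with $x=E-2$, and then Eq.~\eqref{uv}, we find
\begin{equation}
\|\Phi(E)\|\le n^K\|\psi\|_{[m+\ell,\,m+\ell+2]}\le\me^{o(n)}\|\Pi_gGF\|.
\end{equation}
Let $F'$ be the unit vector along $\Pi_gGF$, and put $\varphi=G^\dagger F'$. It solves the adjoint equation with no source below $X=E-5$. Applying Eq.~\eqref{uc} to $\varphi$ with $x=E-n-2$ gives
\begin{equation}
\|\Pi_gGF\|=|\braket{\varphi|F}|\le\me^{o(n)}\|\Pi_e\varphi\|\le\me^{o(n)}\|\Pi_gG\Pi_e\|.
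\end{equation}

The states in $\Pi_e$ are excited at detunings $|\omega|\le2$, where $I\ge1/K$. Their Boltzmann weights are at least $\me^{-\beta(m+3\Delta)}/K$. Also $\hat\Gamma\ge\Pi_g/K$. Changing variables from $\omega$ to $E$, we see that the numerator of Eq.~\eqref{rate} is at least
\begin{equation}
\frac1K\,\me^{-\beta(m+3\Delta)}\int_{\mathcal I}\td E\,\|\Pi_gG\Pi_e\|^2\ge\me^{-o(n)}\,\me^{-\beta m}\,\mathcal T(m),
\end{equation}
where we used Eq.~\eqref{real}. By Eq.~\eqref{thermal}, this matches the upper bound and completes the proof of Eq.~\eqref{law}.

\section{Resonant amplitude}\label{amp}

At order $n$ in the couplings, a resonant final state can be reached only by creating a top quantum at every step. Creation operators commute, so we may treat $\hat\kappa$ and $\hat c$ as numbers $\kappa$ and $c$. With $\bar P=1-P$, perturbation theory gives
\begin{equation}
\psi_0=\ket e,\qquad(n\bar P-k)\psi_k=W\psi_{k-1}\quad(0<k<n),\qquad\mathcal A_n=\bra gW\psi_{n-1}.
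\end{equation}
Generating functions of such recursions are used for threshold amplitudes in field theory~\cite{Brown}. Here $\psi(\zeta)=\sum_{k<n}\psi_k\zeta^k$ obeys an inhomogeneous form of Nikitin's exponential model~\cite{Nikitin},
\begin{equation}
(\zeta\partial_\zeta-n\bar P+\zeta W)\psi=\zeta^nW\psi_{n-1}.
\end{equation}
Up to order $\zeta^n$, the function $\me^{w_-\zeta}\psi$ obeys the same equation with $W'=W-w_-$ on the left. At order $\zeta^n$, the first two terms cancel in the ground component. Hence $\mathcal A_n$ is unchanged when $W$ is replaced by $W'$.

The matrix $W'$ has rank one and diagonal entries $w_+$ and $-w_-$. Using $W'DW'=\mathrm{tr}(DW')\,W'$ repeatedly, we obtain
\begin{equation}
\mathcal A_n=(-1)^{n-1}c\prod_{k=1}^{n-1}\Big(\frac{w_+}k+\frac{w_-}{n-k}\Big).
\end{equation}
Pairing the factors $k$ and $n-k$ gives Eq.~\eqref{prod}.

For $n=8$, the coefficients in Eq.~\eqref{prod} are $36/7$, $4/3$ and $4/15$. Let $e_1,e_2,e_3$ be their elementary symmetric functions. For orthogonal vectors of equal length, $\langle\mathcal A_8^\dagger\mathcal A_8\rangle$ exceeds its golden-rule value by the factor $1+(e_1^2+e_2^2)/7+e_3^2\approx21.4$.

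\section{Special cases}\label{cases}

\noindent\textbf{Parallel couplings.}-- The optimal $z$ is the common direction of $\bk$ and $\bc$, with sign chosen so that $\kappa\ge0$. Then $yw_++(1-y)w_-=\sqrt{|\bk|^2+4|\bc|^2}\,(y-q)$. Equation~\eqref{par} follows from $1+\int_0^1\td y\ln|y-q|=q\ln q+(1-q)\ln(1-q)$.\\

\noindent\textbf{Strong constant coupling.}-- Rotate the electronic basis by $\theta$, and shift the origin of each mode to remove the linear term of the lower state. This gives Eq.~\eqref{ham} with gap $\sqrt{\Omega^2+4C^2}+O(1)$, a fixed constant coupling, and linear couplings $\kappa_p\cos2\theta$ and $-\frac12\kappa_p\sin2\theta$. Equation~\eqref{par} then applies with $q=\sin^2\theta$.\\

\noindent\textbf{Orthogonal couplings.}-- If $|c|^2=\xi|\bc|^2$, then $|\kappa|^2\le(1-\xi)|\bk|^2$. The triangle inequality bounds Eq.~\eqref{sstar} by Eq.~\eqref{ci}, and equality holds for $z=\sqrt{1-\xi}\,\bk/|\bk|+\iu\sqrt\xi\,\bc/|\bc|$. The slope at $\xi=0$ is infinite because $(1-2y)^2/[y(1-y)]$ is not integrable.

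Put $\varepsilon=t\xi/(1-\xi)$. By Eq.~\eqref{byparts}, the right side of Eq.~\eqref{ci}, before maximization, equals
\begin{equation}
-\ln(1+\varepsilon/t)+2\varepsilon[\ln(1/\varepsilon)-1]+O(\varepsilon^2\ln\varepsilon).
\end{equation}
For small $t$ it has a local maximum at $\varepsilon\simeq\me^{-2-1/(2t)}$, with value $\simeq2\varepsilon$. The function is concave in $\xi$, so this maximum is global, which gives Eq.~\eqref{ess}.\\

\noindent\textbf{General bound.}-- We have $\rho^2\ge|\det M|=|c|^2/[y(1-y)]$. Equation~\eqref{ident} with $z=\bc/|\bc|$ then gives $s_*\ge|\bc|^2$.

\end{document}
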